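\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\begin{document}
\title{The Late--Time Behavior of Information Entropy in Cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hosoya, Buchert and Morita conjectured that the Relative Information Entropy of a
spatially compact dust universe eventually increases. We study this conjecture for the
full Einstein equations without symmetry. For $\Lambda=0$, under explicit bounds on the
shear and the density parameter, we prove that it holds if and only if the entropy does
not tend to zero. It holds on an open and dense set of data near the open Friedmann
models. For $\Lambda>0$ it is false on open sets of data arbitrarily close to the Friedmann
models. Removing the decaying mode does not save it: we give a stable counterexample
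that starts from a simultaneous, isotropic Big Bang.
\end{abstract}
\maketitle

\section{An Arrow of Time for Dust Cosmologies}

Gravity amplifies differences in density, and one would like a functional of the matter
distribution that records this tendency. Consider irrotational dust with cosmological
constant $\Lambda\ge0$ and line element $ds^2=-dt^2+g(t)$, on a closed, connected,
oriented $3$--manifold $\Sigma$. All fields are smooth and the density $\varrho$ is
positive. For a compact comoving domain $\cal D$ of mass $M$, Hosoya, Buchert and Morita
\cite{HBM} introduced the {\em Relative Information Entropy} and computed its production:
\begin{equation}\label{S}
{\cal S}=\int_{\cal D}\varrho\ln\frac{\varrho}{\langle\varrho\rangle_{\cal D}}\,dV\;\ge0\;,
\qquad
\dot{\cal S}=-\int_{\cal D}\delta\varrho\,\delta\theta\,dV\;.
\end{equation}
Here $\theta$ is the expansion rate, $\langle\cdot\rangle_{\cal D}$ the volume average,
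and $\delta\Psi:=\Psi-\langle\Psi\rangle_{\cal D}$. They conjectured that $\cal S$
increases at late times when ${\cal D}=\Sigma$. We say that {\em the conjecture holds} for
a solution if $\dot{\cal S}>0$ on $\Sigma$ for all sufficiently large $t$.

The evidence known to us comes from perturbation theory \cite{morita,li} and from
Lema\^\i tre--Tolman--Bondi (LTB) models \cite{morita,sussman,SL14}. Closest to our subject
is the work of Sussman and Larena. For LTB models with $\Lambda=0$ they found that entropy
is produced when the growing mode dominates, that a dominant decaying mode reverses the
sign, and that ever--expanding hyperbolic models reach a terminal entropy \cite{SL14}. In a study
of a related entropy they also expanded the local product of density and expansion
fluctuations at late times ({\it cf.} Eqs.~(25a,b) of \cite{SL15}). They obtained a square
times a logarithm for $\Lambda=0$, and a product of two different factors for $\Lambda>0$.
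These are the spherically symmetric prototypes of the laws derived below.

In this paper we dispense with both symmetry and perturbative truncation. For $\Lambda=0$
we decide the conjecture for every solution that obeys two explicit inequalities, with no
assumption on the size of density contrasts, gradients or Weyl curvature (Theorem 1). We
then prove that it is generically true near the open Friedmann--Lema\^\i tre--Robertson--Walker
(FLRW) models (Theorem 2). For $\Lambda>0$ we show that it fails on open sets of data
(Theorem 3), and that it fails even for a pure growing mode (Theorem 4).

\section{Deduction of the Growth Law}

Take an orthonormal spatial frame $e_i$ that is parallel along the flow. Write
$\Theta=HI+\sigma$ for the expansion tensor, where $H=\theta/3$ is the {\em local} Hubble
rate. Let $E,B$ be the electric and magnetic parts of the Weyl tensor. We denote the
symmetric trace--free part by $(\cdot)^\circ$ and put $|\sigma|^2=\sigma_{ij}\sigma_{ij}$.
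The field equations imply ({\it cf.} \cite{maartens})
\begin{align}
\dot\varrho&=-\theta\varrho\;,&
\dot\Theta&=-\Theta^2-E+\tfrac13(\Lambda-4\pi G\varrho)I\;,\label{ev1}\\
\dot E&=\curl B-\theta E+3(\sigma E)^\circ-4\pi G\varrho\,\sigma\;,&
\dot B&=-\curl E-\theta B+3(\sigma B)^\circ\;.\label{ev2}
\end{align}
The data $(g,\Theta,\varrho)$ satisfy the constraints
\begin{equation}\label{constraints}
R[g]+\theta^2-|\Theta|^2=16\pi G\varrho+2\Lambda\;,\qquad \dv\Theta=d\theta\;,
\end{equation}
and they determine $E=({\rm Ric}[g]+\theta\Theta-\Theta^2)^\circ$ and $B=\curl\sigma$.

In this section $\Lambda=0$, and the solution exists on $[t_0,\infty)\times\Sigma$. The
letter $C$ stands for constants independent of time and position. The local length
$\ell:=\varrho^{-1/3}$ obeys $\dot\ell=H\ell$ and
\begin{equation}\label{ray}
\ddot\ell=-\frac{4\pi G}{3\ell^2}-\frac13|\sigma|^2\ell\;.
\end{equation}
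A positive, strictly concave function on a half--line has positive derivative, so $H>0$. We
assume that the Hubble--normalized shear and the local density parameter satisfy
\begin{equation}\label{hyp}
\chi:=\frac{|\sigma|}{\sqrt6\,H}\le\frac18\quad\text{for }t\ge t_0\;,\qquad
\Omega:=\frac{8\pi G\varrho}{3H^2}<\frac{15}{16}\quad\text{at }t=t_0\;,
\end{equation}
everywhere on $\Sigma$. Our plan is to show that the first term of (\ref{ray}) eventually
controls the entropy production, because the second is small in the mean.

\smallskip
{\em The expansion rate.} Eq.~(\ref{ray}) gives
\begin{equation}
(H^{-1})^{\textstyle\cdot}=1+\tfrac12\Omega+2\chi^2\;,\qquad
\dot\Omega=H\Omega\,(\Omega+4\chi^2-1)\;.
\end{equation}
With $c:=\frac{15}{16}-\max\Omega(t_0)>0$, it follows that $\dot\Omega\le-cH\Omega$ at all
times. In particular $\int_{t_0}^\infty H\Omega\,dt\le1/c$. Choose the origin of time so that
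$0<t_0\le\min H^{-1}(t_0)$. Then $t\le H^{-1}\le Ct$, and hence $\Omega\to0$ uniformly.
Therefore $(H^{-1})^{\textstyle\cdot}\le\frac{33}{32}+o(1)$. Since $\frac{32}{33}>0.96$, we
have for large $t$
\begin{equation}\label{H}
0.96/t\le H\le1/t\;,\qquad \varrho\le Ct^{-2.88}\;.
\end{equation}

{\em The shear.} We couple the Bel--Robinson energy, used for vacuum cosmologies in
\cite{AM}, to the mass--weighted shear:
\begin{equation}
Q:=\int_\Sigma(|E|^2+|B|^2)\,dV\;,\qquad P:=\int_\Sigma\varrho|\sigma|^2\,dV\;.
\end{equation}
The expression $E\cdot\curl B-B\cdot\curl E$ is a divergence, and $\varrho\,dV$ is
conserved. Thus
\begin{align}
\dot Q&=\int_\Sigma\Bigl[-3H(|E|^2+|B|^2)+6\tr\bigl(\sigma(E^2+B^2)\bigr)
-8\pi G\varrho\,\sigma\cdot E\Bigr]dV\;,\\
\dot P&=\int_\Sigma\varrho\Bigl[-4H|\sigma|^2-2\tr\sigma^3-2\sigma\cdot E\Bigr]dV\;.
\end{align}
A symmetric trace--free $3\times3$ matrix $X$ satisfies $\tr X^4=\frac12|X|^4$. So
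$|(X^2)^\circ|=|X|^2/\sqrt6$, and $|\tr(\sigma X^2)|\le\chi H|X|^2$. With (\ref{hyp}),
(\ref{H}) and the Cauchy--Schwarz inequality we obtain, for large $t$,
\begin{equation}
\dot Q\le-\frac{2.16}{t}Q+Ct^{-1.44}\sqrt{PQ}\;,\qquad
\dot P\le-\frac{3.6}{t}P+Ct^{-1.44}\sqrt{PQ}\;.
\end{equation}
Put $F:=t^{2.16}Q+t^{3.02}P$. Then $\sqrt{PQ}\le t^{-2.59}F$, so $\dot F\le Ct^{-1.01}F$
and $F$ is bounded. We conclude that
\begin{equation}\label{shear}
\int_{t_0}^\infty t^2P\,dt<\infty\;.
\end{equation}

{\em The limit of the entropy.} Let
$\overline\Psi:=M^{-1}\int_{\cal D}\Psi\varrho\,dV$ be the mass average. It commutes with
$\partial_t$. Define $n:=\ell/t$ and $w:=\ell(1-tH)\ge0$. Then $\dot n=-w/t^2$, so $n$ is
bounded and decreases to a limit $u\ge0$. By concavity of $\ell$, also $u=\lim\dot\ell$. Now
\begin{equation}
0\le-(\ln\dot\ell)^{\textstyle\cdot}=\tfrac12H\Omega+\frac{|\sigma|^2}{3H}
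\le\tfrac12H\Omega+Ct|\sigma|^2\;.
\end{equation}
By (\ref{shear}), $\ln u$ is therefore integrable with respect to mass, and $u>0$ almost
everywhere. Monotone convergence gives
\begin{equation}\label{Slim}
{\cal S}=M\bigl(\ln\overline{n^3}-\overline{\ln n^3}\bigr)\;\longrightarrow\;
{\cal S}_\infty:=M\bigl(\ln\overline{u^3}-\overline{\ln u^3}\bigr)<\infty\;,
\end{equation}
and $t^3\langle\varrho\rangle_{\cal D}=1/\overline{n^3}\to\mu_{\cal D}:=1/\overline{u^3}\in(0,\infty)$.

\smallskip
{\em The production.} Differentiating the first expression in (\ref{Slim}) yields
\begin{equation}\label{prod}
\dot{\cal S}=\frac{3M}{t^2}\left(\overline{w/n}-\frac{\overline{n^2w}}{\overline{n^3}}\right).
\end{equation}
From $\dot w=-t\ddot\ell$ and (\ref{ray}) we have
\begin{equation}
w=\frac{4\pi G}{3}\int_{t_0}^t\frac{ds}{s\,n(s)^2}+w_1\;,\qquad
w_1:=w(t_0)+\frac13\int_{t_0}^ts^2|\sigma|^2n\,ds\;\ge0\;.
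\end{equation}
By (\ref{shear}), $\overline{w_1}$ is bounded in time. As $n$ decreases,
$\overline{n^2w}\le\frac{4\pi G}{3}\ln(t/t_0)+C$. In the other term of (\ref{prod}) we drop
$w_1$. What remains of $w/(n\ln t)$ tends to $\frac{4\pi G}{3}u^{-3}$ almost everywhere.
Fatou's lemma and Jensen's inequality then give
\begin{equation}
\liminf_{t\to\infty}\frac{\overline{w/n}}{\ln t}\ge\frac{4\pi G}{3}\,\overline{u^{-3}}
\ge\frac{4\pi G}{3}\exp\bigl(-\overline{\ln u^3}\bigr)
=\frac{4\pi G}{3}\,\mu_{\cal D}\,e^{{\cal S}_\infty/M}\;.
\end{equation}
We insert both bounds into (\ref{prod}). Noting also that a nonnegative function with limit
zero cannot be eventually strictly increasing, we have proved the following.

\bigskip\noindent
{\em Theorem 1:} Let $\Lambda=0$, and let a solution on $[t_0,\infty)\times\Sigma$ satisfy
(\ref{hyp}). On every compact comoving domain of positive volume, $\cal S$ has a finite
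limit ${\cal S}_\infty$, the quantity $t^3\langle\varrho\rangle_{\cal D}$ has a finite limit
$\mu_{\cal D}>0$, and
\begin{equation}\label{law}
\liminf_{t\to\infty}\frac{t^2\dot{\cal S}}{\ln t}\;\ge\;
4\pi GM\mu_{\cal D}\bigl(e^{{\cal S}_\infty/M}-1\bigr)\;.
\end{equation}
In particular, the conjecture holds if and only if ${\cal S}_\infty>0$ on $\Sigma$.

\section{Properties of Nearly Open Friedmann Models}

We next show that (\ref{hyp}) holds on an open set of solutions, and that
${\cal S}_\infty=0$ is exceptional there. Future stability of the open FLRW models with dust
is due to Fajman, Ofner and Wyatt \cite{FOW}, who use slices of constant mean curvature. The
entropy refers to the comoving slices, so we derive the estimates we need in that slicing.
Gaussian slices and the Bianchi equations were used for the Milne model with scalar fields
in \cite{WY}.

\smallskip
{\em The rescaled equations.} As $\Sigma$ is parallelizable, the frame $e_i$ can be chosen
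globally. The frame and its connection coefficients evolve by $\dot e_i=-\Theta_{ij}e_j$ and
$\dot\Gamma_{ijk}=-\Theta_{il}\Gamma_{ljk}+(\text{terms linear in }B)$. Set $A=t$ if
$\Lambda=0$. If $\Lambda>0$, choose units with $\Lambda=3$ and set $A=e^t$. Define
\begin{equation}
h=\frac{g}{A^2}\;,\quad Z=(f_i,\omega)=A\,(e_i,\Gamma)\;,\quad
\Theta=\frac{\dot A}{A}I+\frac{\kappa}{A^2}\;,\quad m=A^3\varrho\;,\quad
W=(W_E,W_B)=A^3(E,B)\;.
\end{equation}
A prime denotes $\partial_\tau:=A\partial_t$, and $*$ denotes bilinear expressions with
constant coefficients. With a constant linear map $L$, the equations become
\begin{equation}\label{sys}
\begin{aligned}
Z'&=A^{-1}(\kappa*Z+LW)\;,& m'&=-A^{-1}m\tr\kappa\;,\\
\kappa'&=-W_E-\tfrac{4\pi G}{3}mI-A^{-1}\kappa^2\;,\qquad&
W'&={\cal L}_ZW+A^{-1}(\kappa*W+\kappa*m)\;.
\end{aligned}
\end{equation}
Here ${\cal L}_ZW:=(\curl_hW_B,-\curl_hW_E)=J^if_i(W)+\omega*W$, with constant symmetric
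matrices $J^i$.

This is a rescaled form of Friedrich's symmetric hyperbolic system \cite{F98}. We use the
standard theory of such systems ({\it cf.} \cite{kato}). Smooth solutions are unique and
continue as long as their $C^1$ norm is bounded. Existence on a compact time interval is an
open condition on the data, and the solution depends continuously on them. Spaces of data
carry the $C^\infty$ topology.

If the data come from a solution of (\ref{constraints}), the solution of (\ref{sys}) solves
Einstein's equations as long as it exists and $A$ is finite. Indeed, by local existence for
the Einstein--dust system \cite{CB} and uniqueness for (\ref{sys}), it does so for a short
time. At the end of any such time interval the constraints hold by continuity, and we can
restart. The frame stays nondegenerate and $m$ stays positive, since both obey linear
homogeneous equations along the flow.

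\smallskip
{\em Global estimates.} Let $\Lambda=0$, so that $\tau=\ln t$. Let $Z_*$ be an orthonormal
frame of a hyperbolic metric on $\Sigma$ together with its connection, with covariant
derivative $\nabla_*$. Reading all components in this frame, we use the $H^3$ norm
$\|U\|^2=\sum_{k=0}^3\alpha^{2k}\int|\nabla_*^kU|^2dV_*$, with a weight $0<\alpha<1$.

The operator ${\cal L}_{Z_*}$ is antisymmetric in $L^2$, and its commutator with
$\nabla_*^k$ has order $k-1$. It thus contributes at most $C\alpha\|W\|$ to $\|W\|'$, with
$C$ independent of $\alpha$. The operator ${\cal L}_Z-{\cal L}_{Z_*}$ has a symmetric
principal part. By integration by parts and the usual $H^3$ commutator estimate, it
contributes at most $C_\alpha\|Z-Z_*\|\,\|W\|$. We fix $\alpha$, and then $d_1$, so that the
sum is at most $\frac18\|W\|$ whenever $\|Z-Z_*\|\le d_1$.

Start at $t=1$ with $\epsilon:=\|\kappa\|+\|m\|+\|W\|$ and $d:=\|Z-Z_*\|+\epsilon\le d_0$.
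As long as $\|Z-Z_*\|\le d_1$ and $\|\kappa\|\le t^{1/4}$, the system (\ref{sys}) gives
\begin{equation}
\begin{aligned}
\|m\|'&\le Ct^{-3/4}\|m\|\;,&
\|W\|'&\le\tfrac18\|W\|+Ct^{-3/4}(\|W\|+\|m\|)\;,\\
\|\kappa\|'&\le Ct^{-3/4}\|\kappa\|+C(\|W\|+\|m\|)\;,\qquad&
\|Z-Z_*\|'&\le Ct^{-1}(\|\kappa\|+\|W\|)\;.
\end{aligned}
\end{equation}
Negative powers of $t$ are integrable in $\tau$. Gronwall's lemma, applied in this order,
yields
\begin{equation}\label{est}
\|m\|\le C_0\epsilon\;,\qquad \|W\|+\|\kappa\|\le C_0\epsilon\,t^{1/8}\;,\qquad
\|Z-Z_*\|\le C_0d\;,
\end{equation}
with a constant $C_0\ge1$. For small $d_0$ this improves both provisional bounds. The
solution is therefore global and obeys (\ref{est}).

It follows that $\chi=O(t^{-7/8})$ and $\Omega=O(t^{-1})$, so (\ref{hyp}) holds from some
time on. Moreover $m\to\mu$ and $h\to h_\infty$ uniformly at the rate $t^{-7/8}$, where
$\mu>0$ is continuous. The trace of the equation for $\kappa$ reads
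$(\tr\kappa)'=-4\pi G\mu+O(t^{-3/4})$. Hence $\tr\kappa=-4\pi G\mu\ln t+O(1)$, and (\ref{S})
gives
\begin{equation}\label{asym}
\dot{\cal S}=4\pi G\,\frac{\ln t}{t^2}\int_\Sigma(\delta\mu)^2dV_\infty+O(t^{-2})\;,
\end{equation}
with averages taken in $h_\infty$. By Theorem 1 and (\ref{Slim}), with $u^{-3}=\mu$, the
conjecture holds exactly when $\mu$ is not constant.

Let $\cal U$ be the set of data whose development reaches a slice with $d<d_0/(2C_0)$, for
some $Z_*$, after a constant rescaling of lengths and a shift of time that put this slice at
$t=1$. The set $\cal U$ is open. It contains every expanding open FLRW datum: rescale by the
scale factor $a$ at a late time, and use $\dot a\to1$ and $\varrho a^2\to0$. The convergence
$m\to\mu$ is locally uniform in the data, so $\mu$ depends continuously on them. The
conjecture thus holds on an open subset of $\cal U$.

\smallskip
{\em Density of this subset.} Take a solution from $\cal U$ with constant $\mu$. Rescaling a
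late time $t_1$ to $t=1$ leaves $Z$ unchanged and divides $\kappa,m,W$ by $t_1$. By
(\ref{est}) we may therefore assume that $d<d_0$ and that $\epsilon$ is as small as we
like. The constants below do not depend on $t_1$. We write $|\cdot|_2$ for the $L^2(dV_*)$
norm, and fix a smooth $\phi$ with mean zero and $|\phi|_2=1$.

A closed hyperbolic manifold has no conformal Killing fields. The elliptic operator
$Y\mapsto\dv(\nabla Y)^\circ$ is thus invertible from $H^2$ to $L^2$ for $Z=Z_*$. It remains
so, with uniformly bounded inverse, if $d_0$ is small. At $t=1$ we solve
$\dv(\nabla Y)^\circ=\frac23d\phi$ and set $\Psi=\frac13\phi I+(\nabla Y)^\circ$. This tensor
is smooth, is bounded in $H^1$, and satisfies $\dv\Psi=d\tr\Psi$. So $(g,\Theta+\nu\Psi)$
solves the second constraint in (\ref{constraints}) for every $\nu$. The first constraint
defines a new density, which is positive for small $\nu>0$.

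Let $\Delta$ denote the difference between the new and the old solution. For small $\nu$
both obey (\ref{est}), with $2\epsilon$ in place of $\epsilon$. At $t=1$, where
$\Theta=I+\kappa$, we have
\begin{equation}\label{dm}
\Delta Z=0\;,\qquad|\Delta\kappa|_2+|\Delta W|_2\le C\nu\;,\qquad
\Bigl|\Delta m-\frac{\nu\phi}{4\pi G}\Bigr|_2\le C(\epsilon\nu+\nu^2)\;.
\end{equation}
Subtracting the two copies of (\ref{sys}) and using $H^3\subset C^1$, we find
\begin{equation}\label{diff}
\begin{aligned}
|\Delta W|_2'&\le\tfrac18|\Delta W|_2+Ct^{1/8}|\Delta Z|_2
+Ct^{-7/8}\bigl(|\Delta\kappa|_2+|\Delta W|_2+|\Delta m|_2\bigr)\;,\\
|\Delta\kappa|_2'&\le|\Delta W|_2+C|\Delta m|_2+Ct^{-7/8}|\Delta\kappa|_2\;,\\
|\Delta Z|_2'&\le Ct^{-1}\bigl(|\Delta\kappa|_2+|\Delta W|_2\bigr)+Ct^{-7/8}|\Delta Z|_2\;,\\
|\Delta m'|_2&\le C\epsilon\bigl(t^{-1}|\Delta\kappa|_2+t^{-7/8}|\Delta m|_2\bigr)\;.
\end{aligned}
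\end{equation}
The combination $N:=t^{-1/2}(3|\Delta W|_2+|\Delta\kappa|_2)+|\Delta Z|_2+|\Delta m|_2$ then
satisfies $N'\le Ct^{-3/8}N$. Hence $N\le C\nu$ at all times. Integrating the last line of
(\ref{diff}) and using (\ref{dm}) gives
\begin{equation}
\Bigl|\Delta\mu-\frac{\nu\phi}{4\pi G}\Bigr|_2\le C(\epsilon\nu+\nu^2)\;.
\end{equation}
Fix $t_1$ so large that $C\epsilon<1/(8\pi G)$. Then the new $\mu$ is not constant for all
small $\nu>0$. Evolving back over the fixed interval $[t_0,t_1]$, we obtain data that converge
to the given ones as $\nu\to0$. This proves density.

\smallskip
{\em The exceptional set is not trivial.} Let $a(t,K)$ be the expanding solution of
$\dot a^2=1/a-K+\Lambda a^2/3$ with $a(0,K)=0$. Given functions $K(r)$ and $t_B(r)$, the LTB
solution ({\it cf.} \cite{SL14,SL15}) has $a=a(t-t_B(r),K(r))$ and
\begin{equation}\label{LTB}
g=\frac{[\partial_r(ra)]^2}{1-Kr^2}\,dr^2+r^2a^2g_{S^2}\;,\qquad
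8\pi G\varrho=\frac{3}{T[a^3]}\;,\qquad
T[F]:=F+\frac r3\,\partial_rF=\frac{\partial_r(r^3F)}{3r^2}\;.
\end{equation}
If $K-K_0$ and $t_B$ are small and supported in a small spherical shell, this solution can be
inserted into a compact FLRW model of curvature $K_0$. The last form of $T$ shows that $T[F]$
is not constant when $F$ differs from a constant by a nonzero function supported in the shell.

Take $\Lambda=0$, $K\equiv-1$ and a small $t_B\not\equiv0$. This is a pure decaying mode
\cite{silk}, and its data lie in $\cal U$. The density is never uniform, but
$t^{-3}T[a^3]\to1$. So $\cal S$ is positive and tends to zero. We collect the results of this
section.

\bigskip\noindent
{\em Theorem 2:} Let $\Lambda=0$ and let $\Sigma$ be hyperbolic. There is an open set $\cal U$
of irrotational dust data, containing all expanding open FLRW data, whose developments exist
for all future times and obey (\ref{asym}). The conjecture holds on an open and dense subset
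of $\cal U$. It fails for some inhomogeneous data in $\cal U$.

\section{The Effect of a Cosmological Constant}

Now let $\Lambda=3$, and put $z:=e^{-t}=A^{-1}=-\tau$. We call a solution {\em regular at
infinity} if $h=z^2g$ extends to $z=0$ as a smooth family of Riemannian metrics with
$\partial_zh|_{z=0}=0$. Then $\kappa=-h^{-1}\partial_zh/(2z)$ is smooth up to $z=0$. So are
$Z$, $m$ and $W_E$ by (\ref{sys}), and so is $W_B=\curl_h\kappa^\circ$. Conversely, a solution
of (\ref{sys}) that is smooth up to $z=0$ is regular at infinity.

The coefficients of (\ref{sys}) are now smooth on a {\em compact} interval $[\tau_0,0]$.
Regularity at infinity is therefore an open condition on the data, and the fields at $z=0$
depend continuously on them. This is the conformal stability argument of Friedrich
\cite{F17}, specialized to irrotational flow (see also \cite{HS}).

Let $\mu$ be the limit of $m$, and let $R_\infty$ be the scalar curvature of $h_\infty$. With
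$\Theta=I+z^2\kappa$, the first constraint in (\ref{constraints}) gives
$\tr\kappa\to-R_\infty/4$. Eq.~(\ref{S}) becomes
\begin{equation}\label{I}
\dot{\cal S}={\cal I}\,e^{-2t}+O(e^{-3t})\;,\qquad
{\cal I}:=\frac14\int_\Sigma\delta\mu\,\delta R_\infty\,dV_\infty\;.
\end{equation}
The variance in (\ref{asym}) has been replaced by a covariance. We show that it takes both
signs.

For $K<3\cdot2^{-2/3}$ the scale factor $a(t,K)$ expands forever, and $v=1/a$ obeys
$z\partial_zv=v\sqrt{1-Kv^2+v^3}$. Separating variables shows that $za$ is smooth in $(z,K)$
up to $z=0$, with
\begin{equation}\label{b}
z\,a(t,K)=b(K)+\frac{Kz^2}{4b(K)}+O(z^3)\;,\qquad b(K)>0\;.
\end{equation}
For the solution (\ref{LTB}), $b$ is replaced by $\beta(r):=b(K)e^{-t_B}$. That solution is
regular at infinity if $\partial_r(r\beta)>0$. Its limit metric is (\ref{LTB}) with $\beta$ in
place of $a$, and
\begin{equation}\label{muR}
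\mu=\frac{3}{8\pi G\,T[\beta^3]}\;,\qquad R_\infty=\frac{6\,T[K\beta]}{T[\beta^3]}\;.
\end{equation}
Take $\psi(r)\not\equiv0$ supported in a small shell. Choose $K=K_0+\epsilon\psi$, and choose
$t_B$ so that $\beta=b(K_0)(1+\epsilon\nu\psi)$. Up to terms $O(\epsilon^2)$,
\begin{equation}
\mu=\mu_0\bigl(1-3\epsilon\nu T[\psi]\bigr)\;,\qquad
R_\infty=\frac{6}{b(K_0)^2}\bigl(K_0+\epsilon(1-2\nu K_0)T[\psi]\bigr)\;,
\end{equation}
with a constant $\mu_0>0$. As $T[\psi]$ is not constant,
${\cal I}=-c\,\nu(1-2\nu K_0)\epsilon^2+O(\epsilon^3)$ with $c>0$. Small values of $\nu$ of
either sign give the following.

\bigskip\noindent
{\em Theorem 3:} Let $\Lambda>0$. Solutions that are regular at infinity obey (\ref{I}), and
the data with ${\cal I}>0$ and with ${\cal I}<0$ form open sets. The conjecture holds on the
first set. On the second, $\cal S$ is eventually strictly decreasing. Every compact FLRW dust
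model that expands from a Big Bang to a de Sitter future lies in the closure of both sets.

\section{A Counterexample without a Decaying Mode}

The LTB solutions just constructed have a non--simultaneous Big Bang in general. One might
hope that the conjecture survives for a pure growing mode, that is, for $t_B\equiv0$
\cite{silk}. We now show that it does not. The idea is to start from a geometry whose scalar
curvature is almost uniform, so that density contrasts first appear at second order, where
the shear competes with them.

For a real $\lambda$ and a small $\epsilon>0$, set
\begin{equation}\label{K}
t_B=0\;,\qquad K=\epsilon(1+\xi)-\epsilon^2\lambda\xi^2\;,\qquad
\xi:=\frac{1}{4y^3}\;,\qquad y:=\sqrt\epsilon\,r\;.
\end{equation}
Then $1-Kr^2=1-y^2-1/(4y)+\epsilon\lambda/(16y^4)$. For $\epsilon=0$ the right side is strictly
concave in $y>0$, is positive at $y=\frac12$, and has two simple zeros. These zeros persist
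for small $\epsilon$. The equation $(dr/dx)^2=1-Kr^2$ thus has a smooth, non--constant
periodic solution $r(x)$ oscillating between them. With $a=a(t,K(r))$, the metric (\ref{LTB})
becomes
\begin{equation}\label{example}
g=\Bigl(a+r\frac{dK}{dr}\,\partial_Ka\Bigr)^2dx^2+r^2a^2g_{S^2}
\qquad\text{on }\Sigma=S^1\times S^2\;.
\end{equation}

Let us check that it is nondegenerate. With $U(s):=1/s+s^2$ we have
$t=\int_0^a(U-K)^{-1/2}ds$, and so
\begin{equation}
\partial_K\ln a=-\frac{\dot a}{2a}\int_0^a(U-K)^{-3/2}\,ds\;.
\end{equation}
For small $|K|$ this is bounded on $0<t<\infty$, and it is $O(a)$ as $t\to0$. Since
$r\,dK/dr=O(\epsilon)$, there is no shell crossing at any time, and the solution is regular at
infinity. Einstein's equations hold where $dr/dx\neq0$, hence everywhere by continuity. The
density is $1+O(\epsilon)$ times that of the flat FLRW model, uniformly in space and time.
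Finally, $g/a(t,0)^2\to dx^2+r^2g_{S^2}$ as $t\to0$. So the Big Bang is simultaneous and
isotropic, and ${\cal S}\to0$ there.

It remains to compute $\cal I$. We have $T=1-\xi\partial_\xi$. For any smooth function $F$ of
$K$, with derivatives $F_K$ and $F_{KK}$, Taylor's formula gives
\begin{equation}\label{T}
T[F(K)]=\text{const.}+\epsilon^2\xi^2\bigl(\lambda F_K(0)-\tfrac12F_{KK}(0)\bigr)+O(\epsilon^3)\;,
\end{equation}
where the constant is $F(0)+O(\epsilon)$. From $\ln b=\lim(\ln a-t)$ we obtain
\begin{equation}
\ln\frac{b(K)}{b(0)}=-\int_0^\infty\bigl[(U-K)^{-1/2}-U^{-1/2}\bigr]ds
=-c_1K-\tfrac12c_2K^2+O(K^3)\;.
\end{equation}
The substitution $q=s^3/(1+s^3)$ brings the coefficients into the form
\begin{equation}
c_1=\frac12\int_0^\infty\frac{ds}{U^{3/2}}=\frac16\int_0^1q^{-1/6}(1-q)^{-1/3}dq\;,\qquad
c_2=\frac34\int_0^\infty\frac{ds}{U^{5/2}}=\frac14\int_0^1q^{1/6}(1-q)^{1/3}dq\;.
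\end{equation}
H\"older's inequality with exponents $3$ and $\frac32$ bounds the first $q$--integral by $2$.
Jensen's inequality bounds the second from below by $e^{-1/2}$. Therefore
\begin{equation}\label{gap}
c_1^2\le\frac19<\frac{1}{4\sqrt e}\le c_2\;.
\end{equation}

We apply (\ref{T}) to $F=b^3$ and to $F=Kb$, and insert the results into (\ref{muR}). Note that
$T[Kb]=O(\epsilon)$, while the non--constant part of $T[b^3]$ is $O(\epsilon^2)$. The division
in $R_\infty$ thus adds only $O(\epsilon^3)$ to its non--constant part. We find
\begin{equation}\label{fluct}
\frac{\delta\mu}{\langle\mu\rangle}=3c_1(\lambda-\lambda_2)\,\epsilon^2\,\delta(\xi^2)+O(\epsilon^3)\;,
\qquad
\delta R_\infty=\frac{6}{b(0)^2}(\lambda-\lambda_1)\,\epsilon^2\,\delta(\xi^2)+O(\epsilon^3)\;,
\end{equation}
where
\begin{equation}
\lambda_1:=-c_1\;,\qquad\lambda_2:=\frac{c_2-3c_1^2}{2c_1}\;,\qquad
\lambda_2-\lambda_1=\frac{c_2-c_1^2}{2c_1}>0
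\end{equation}
by (\ref{gap}). As $\epsilon\to0$, the normalized volume measure tends to a multiple of
$y^2(1-y^2-1/(4y))^{-1/2}dy$ between the two zeros. The variance of $\xi^2$ therefore has a
positive limit, and
\begin{equation}
{\cal I}/M=c\,(\lambda-\lambda_1)(\lambda-\lambda_2)\,\epsilon^4+o(\epsilon^4)\;,\qquad c>0\;.
\end{equation}
For $\lambda_1<\lambda<\lambda_2$ and small $\epsilon$ this is negative. Together with
Theorem 3, it proves our last result.

\bigskip\noindent
{\em Theorem 4:} For every $\Lambda>0$ there are exact dust solutions on
$(0,\infty)\times S^1\times S^2$, with a simultaneous isotropic Big Bang and without shell
crossing, for which $\dot{\cal S}<0$ at all sufficiently large times. Their density can be
made arbitrarily close in ratio to that of the flat FLRW model, uniformly for all times. All
irrotational dust solutions with sufficiently close Cauchy data, symmetric or not, also have
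$\dot{\cal S}<0$ at late times.

\section{Discussion and Open Cases}

The contrast between the two cases has a simple reading. A density perturbation feeds the
expansion rate through $\dot\kappa\sim-m/A$. For $\Lambda=0$ the time integral of $1/A$
diverges logarithmically. The final density then dictates the final expansion fluctuation, and
the sign of $\dot{\cal S}$ is forced. For $\Lambda>0$ the integral converges, and the expansion
keeps a memory of its history. In (\ref{fluct}), the regions of largest shear end up
underdense, yet they expand more slowly than the average.

In \cite{HBM} it was also expected that $\cal S$ grows indefinitely and is convex in time at
late times. Saturation and temporary concavity were later found in LTB models
\cite{SL14,morita}. For all solutions covered by Theorems 1--4, $\cal S$ is bounded at late
times. A bounded convex function on a half--line cannot increase. Hence, within these classes,
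late--time convexity fails whenever the conjecture holds.

Our results leave some cases open. For $\Lambda=0$ we say nothing about solutions that violate
(\ref{hyp}) for every choice of $t_0$, such as those that remain close to the Einstein--de
Sitter model. We do not claim that the constant $\frac18$ is optimal. For $\Lambda>0$ we have
not treated the borderline ${\cal I}=0$, nor solutions that are not regular at infinity. The
conjecture as originally stated is false, and the natural remaining question is whether, for
$\Lambda=0$, it holds for a generic solution that exists for all future times.

\begin{thebibliography}{99}

\bibitem{HBM}
A. Hosoya, T. Buchert, and M. Morita, Phys.\ Rev.\ Lett.\ {\bf 92}, 141302 (2004),
gr-qc/0402076.

\bibitem{morita}
M. Morita, T. Buchert, A. Hosoya, and N. Li, {\em Relative information entropy of an
inhomogeneous universe}, arXiv:1011.5604.

\bibitem{li}
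N. Li, T. Buchert, A. Hosoya, M. Morita, and D.~J. Schwarz, Phys.\ Rev.\ D {\bf 86}, 083539
(2012), arXiv:1208.3376.

\bibitem{sussman}
R.~A. Sussman, Class.\ Quantum Grav.\ {\bf 30}, 065015 (2013), arXiv:1209.1962.

\bibitem{SL14}
R.~A. Sussman and J. Larena, Class.\ Quantum Grav.\ {\bf 31}, 075021 (2014), arXiv:1310.7632.

\bibitem{SL15}
R.~A. Sussman and J. Larena, Class.\ Quantum Grav.\ {\bf 32}, 165012 (2015), arXiv:1503.04589.

\bibitem{maartens}
R. Maartens, Phys.\ Rev.\ D {\bf 55}, 463 (1997).

\bibitem{AM}
L. Andersson and V. Moncrief, {\em Future complete vacuum spacetimes}, gr-qc/0303045.

\bibitem{FOW}
D. Fajman, M. Ofner, and Z. Wyatt, {\em Slowly expanding stable dust spacetimes},
arXiv:2107.00457.

\bibitem{WY}
J. Wang and W. Yuan, {\em Global stability of the open Milne spacetime}, arXiv:2307.04405.

\bibitem{F98}
H. Friedrich, Phys.\ Rev.\ D {\bf 57}, 2317 (1998).

\bibitem{kato}
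T. Kato, Arch.\ Rational Mech.\ Anal.\ {\bf 58}, 181 (1975).

\bibitem{CB}
Y. Four\`es--Bruhat, Bull.\ Soc.\ Math.\ France {\bf 86}, 155 (1958).

\bibitem{silk}
J. Silk, Astron.\ Astrophys.\ {\bf 59}, 53 (1977).

\bibitem{F17}
H. Friedrich, Commun.\ Math.\ Phys.\ {\bf 350}, 803 (2017), arXiv:1601.04506.

\bibitem{HS}
M. Had\v{z}i\'c and J. Speck, J.\ Hyperbolic Differ.\ Equ.\ {\bf 12}, 87 (2015),
arXiv:1309.3502.

\end{thebibliography}
\end{document}
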